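\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheoremstyle{lck}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{lck}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\goth}{\mathfrak}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pstep}{\noindent{\bf Proof. Step 1: }}
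\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Which products and fibre bundles\\[.1in] admit LCK metrics?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An LCK (locally conformally K\"ahler) structure is a K\"ahler form with values in an oriented flat real line bundle; it is strict if this bundle is non-trivial. Ornea, Verbitsky and Vuletescu showed that a product of two compact complex manifolds is not strict LCK when one factor belongs to one of three known classes, and Stanciu removed this restriction. We extend these results in three directions. A product of two compact almost complex manifolds is never tamed by a strict locally conformally symplectic form. A product of two compact complex spaces, with arbitrary singularities, is never strict LCK; this answers a question of Stanciu. If a holomorphic fibre bundle with compact fibre and almost connected structure group has LCK total space, then its base is K\"ahler. We also determine all complex manifolds whose product with some compact complex manifold is strict LCK.
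\end{abstract}

{\small\noindent{\bf Keywords:} LCK manifold, taming form, product, complex space, fibre bundle.

\noindent{\bf 2020 Mathematics Subject Classification:} 53C55, 32J27, 32Q60, 53D05.}

\tableofcontents

\section{Introduction}

A Hermitian manifold $(M,I,\omega)$ is {\bf locally conformally K\"ahler} (LCK) when $d\omega=\theta\wedge\omega$ for a closed 1-form $\theta$, its {\bf Lee form}. The structure is {\bf strict} when $\theta$ is not exact. A non-degenerate 2-form satisfying the same equation is {\bf locally conformally symplectic} (LCS). Hopf manifolds are the basic examples; the monograph \cite{OV} describes many others.

A product of K\"ahler manifolds is K\"ahler. The base of a proper holomorphic submersion from a K\"ahler manifold is K\"ahler as well, as one sees by integrating a power of $\omega$ along the fibres. Both arguments break down for LCK metrics, because $\omega$ is closed only as a form with values in a flat line bundle.

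It was conjectured that a product of two compact complex manifolds is never strict LCK. This was proved for two Vaisman factors in \cite{Ts}, for a K\"ahler factor of dimension at least 2 in \cite{OPV}, and for the product of a curve and a manifold without LCK potential in \cite{Is}. Ornea, Verbitsky and Vuletescu \cite{OVV} proved it when one factor is LCK with potential, is of Inoue type, or contains a rational curve. Stanciu \cite{St} recently proved the full conjecture. He uses twisted Bott--Chern cohomology to reduce it to the case of a factor with potential, which \cite{OVV} treats by means of an elliptic curve inside that factor. His paper ends by asking what happens for singular complex spaces. Concerning fibrations, \cite{OPV} describes the compact LCK manifolds admitting a holomorphic submersion with a K\"ahler fibre.

In this paper we prove the following four results, each of which implies the theorem of \cite{St}. All manifolds and spaces are connected and of positive dimension.

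\begin{description}
\item[(1)] If $X$ and $Y$ are compact {\em almost} complex manifolds, then no strict LCS form {\em tames} the product structure on $X\times Y$ (Theorem \ref{tame}). By contrast, strict LCS forms exist on every compact almost complex manifold with $b_1>0$ (\cite{EM}).

\item[(2)] If $X$ and $Y$ are compact complex {\em spaces}, then $X\times Y$ is not strict LCK (Theorem \ref{singular}). This answers the question in \cite{St}, with no assumption of normality or local irreducibility.

\item[(3)] A complex manifold $Y$, {\em not assumed compact}, has a strict LCK product with some compact complex manifold if and only if its universal cover has a smooth strictly plurisubharmonic function which the deck group changes by additive constants (Theorem \ref{open}).

\item[(4)] Let $M\to B$ be a holomorphic {\em fibre bundle} with compact fibre, whose structure group has finitely many components. If $M$ is LCK, then $B$ is K\"ahler (Theorem \ref{bundle}). The base may be non-compact. If $\pi_1(B)$ is finite, the condition on the group is automatic.
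\end{description}

The proofs do not use the results of \cite{OVV} or \cite{St}. In Section \ref{cycles} we show that every compact almost complex manifold $X$ carries a measure, called a twisted cycle, which can play the role of the elliptic curve of \cite{OVV}. Averaging an LCS form on $X\times Y$ against it either trivializes the flat bundle on $Y$ or gives an exact symplectic form on $Y$. The cycle comes from the Hahn--Banach theorem, in the manner of Sullivan \cite{Su} and Harvey--Lawson \cite{HL}; this duality was brought into LCK and LCS geometry in \cite{Ot} and \cite{AD}. For fibre bundles, we choose the cycle to be an eigenvector of a Borel subgroup of the structure group.

One expects (4) to hold for every holomorphic submersion of compact manifolds. We do not prove this; Remark \ref{left} states what remains open.

\section{Preliminaries}

\subsection{Definitions and basic results}

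Manifolds have no boundary, and all almost complex structures are denoted by $I$. We put $d^cf=-df\circ I$, so that $dd^c=2\ii\partial\bar\partial$ when $I$ is integrable.

\begin{definition}
A {\bf weight bundle} is an oriented flat real line bundle $L$. It is {\bf trivial} if it has a positive parallel section. The operators $d$ and $d^c$ act on $L$-valued forms through local positive parallel frames.
\end{definition}

\begin{definition}
A 2-form $\omega$ {\bf tames} $I$ if $\omega(v,Iv)>0$ for all $v\neq0$. A {\bf taming LCS structure} is a weight bundle $L$ together with a closed $L$-valued 2-form $\omega$ taming $I$. It is an {\bf LCK structure} if $I$ is integrable and $\omega$ has type $(1,1)$. It is {\bf strict} if $L$ is non-trivial.
\end{definition}

If $\sigma$ is a positive section of $L$, then $\omega/\sigma$ is an LCS form in the sense of the Introduction, with Lee form $-d\sigma/\sigma$. Hence the two descriptions agree.

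\begin{remark}\label{split}
A weight bundle is determined by a character of $\pi_1$ with values in $\R^{>0}$. Therefore, every weight bundle on $X\times Y$ has the form $L_X\boxtimes L_Y$, and it is trivial if and only if $L_X$ and $L_Y$ are.
\end{remark}

\begin{remark}\label{stokes}
A taming form is non-degenerate. By Stokes' theorem, a compact almost complex manifold is not tamed by any exact (real-valued) 2-form.
\end{remark}

\subsection{LCK spaces}

Complex spaces are taken with their reduced structure. A {\bf smooth form} on a complex space $X$ is a form on $X_\reg$ which, near each point of $X$, is the restriction of a smooth form under a local embedding into $\C^N$. This does not depend on the embedding. Hermitian metrics are defined in the same way, as local restrictions of ambient Hermitian metrics. By Lelong's theorem \cite{Le}, if $X$ is compact and irreducible of dimension $k$, then smooth $2k$-forms are integrable on $X_\reg$, and $\int_{X_\reg}d\beta=0$ for every smooth $(2k-1)$-form $\beta$.

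\begin{definition}
An {\bf LCK structure} on a complex space is a weight bundle $L$ with an $L$-valued smooth form $\omega$ which is locally, in a positive parallel frame, $dd^c$ of a smooth strictly plurisubharmonic function. It is {\bf strict} if $L$ is non-trivial.
\end{definition}

In \cite{PS}, such a structure is given by local forms $e^{f_j}dd^c\phi_j$ which agree on the regular part. When all irreducible components have dimension at least 2, as happens on a product, the differences $f_j-f_k$ are locally constant, and they define $L$.

\subsection{Fibre bundles and solvable groups}

\begin{definition}
A holomorphic fibre bundle $M\to B$ with fibre $F$ has {\bf almost connected structure group} if $M=P\times_GF$, where $G$ is a complex Lie group with finitely many components acting holomorphically on $F$, and $P\to B$ is a holomorphic principal $G$-bundle.
\end{definition}

\begin{remark}
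For compact $F$, the group $\Aut(F)$ is a complex Lie group (\cite{BM}), and it is a structure group for every locally trivial holomorphic bundle with fibre $F$. Thus the condition says that the monodromy $\pi_1(B)\to\pi_0(\Aut(F))$ has finite image. It holds, for instance, whenever $\pi_1(B)$ is finite.
\end{remark}

The next lemma is a case of the fixed ray property studied in \cite{Fu} and \cite{CG}. We include a proof.

\begin{lemma}\label{eigen}
Let $K$ be a compact Hausdorff space, and let a connected solvable complex Lie group $H$ act on $C^0(K)$ by a strongly continuous representation which preserves positivity. Let $C\neq\{0\}$ be a weak-$*$ closed, convex, $H$-invariant cone of positive measures on $K$. Then $C$ contains a non-zero $m$ such that $hm=\chi(h)m$ for a continuous character $\chi:H\to\R^{>0}$.
\end{lemma}

\pf We use induction on $\dim H$. Let $\goth n$ be a complex ideal of codimension one in the Lie algebra $\goth h$, and fix $Y\in\goth h\setminus\goth n$. For a real linear form $a$ on $\goth n$, put
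\[
C_a=\{m\in C\mid \exp(Z)m=e^{a(Z)}m\ \text{ for all } Z\in\goth n\}.
\]
By induction, $C_a\neq\{0\}$ for some $a$. For any such $a$, the number $e^{|a(Z)|}$ is bounded by the larger of the operator norms of $\exp(\pm Z)$.

For $t\in\C$ we have $\exp(-tY)C_a=C_{a_t}$, where $a_t=a\circ e^{t\operatorname{ad}Y}$. Thus $t\mapsto a_t(Z)$ is a bounded harmonic function on $\C$. It is constant, so the commutative group $A=\exp(\C Y)$ preserves $C_a$.

By compactness and Zorn's lemma, $C_a$ contains a minimal non-zero closed convex $A$-invariant cone $C'$. For $g\in A$, the map $m\mapsto gm/(gm)(1)$ has a fixed point in $\{m\in C'\mid m(1)=1\}$, by the Schauder--Tychonoff theorem. The elements of $C'$ with the corresponding eigenvalue form a closed convex $A$-invariant cone, which must be $C'$. Hence any non-zero $m\in C'$ is an eigenvector of $A$ and of $\exp\goth n$, and these generate $H$. The eigenvalue $\chi(h)=(hm)(1)/m(1)$ is continuous. \epf

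\section{Compact almost complex manifolds carry twisted cycles}\label{cycles}

Let $X$ be an almost complex manifold with a weight bundle $L$. We write the elements of the bundle $TX\oplus\R$ as $(w,s)$. To a section $u$ of $L$ and an $L$-valued 1-form $\lambda$ we attach the $L$-valued quadratic form
\begin{equation}\label{Q}
Q_{u,\lambda}(w,s)=s^2u+s\big(du(w)+\lambda(Iw)\big)+d\lambda(w,Iw).
\end{equation}
This is the value on $\big((w,s\partial_x),I(w,s\partial_x)\big)$, at $x=0$, of the form $d\big(e^x(u\,dy+\lambda)\big)$ on $X\times\C$. The next lemma expresses the symplectic reduction of this form by $\partial_y$.

\begin{lemma}\label{reduction}
Suppose that $u>0$, and let $\alpha=\lambda/u$, which is a real-valued 1-form. For each $w\in TX$ there are $s\in\R$ and $w'=aw+bIw$, with $a^2+b^2=1$, such that
\[
d\alpha(w,Iw)=u^{-1}Q_{u,\lambda}(w',s).
\]
\end{lemma}

\pf Put $\vartheta=du/u$. Choose $w'$ with $\vartheta(Iw')=0$, and let $s=-\vartheta(w')$. Since $u^{-1}d\lambda=d\alpha+\vartheta\wedge\alpha$, we get
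\[
u^{-1}Q_{u,\lambda}(w',s)=\big(s+\vartheta(w')\big)\big(s+\alpha(Iw')\big)+d\alpha(w',Iw')=d\alpha(w',Iw').
\]
Finally, $w'\wedge Iw'=w\wedge Iw$. \epf

Now let $X$ be compact. Denote by $\Hh$ the space of continuous $L$-valued functions $q$ on $TX\oplus\R$ such that $q(tw,ts)=t^2q(w,s)$ for all $t\in\R$. Fix a Hermitian metric and a positive section $\sigma$ of $L$. Division by $(|w|^2+s^2)\sigma$ identifies $\Hh$ with the space of continuous functions on the compact manifold $\mathbb P(TX\oplus\R)$. Thus positive functionals on $\Hh$ are measures on this manifold.

\begin{definition}
A {\bf twisted cycle} on $(X,L)$ is a non-zero positive functional $m$ on $\Hh$ which vanishes on all the forms $Q_{u,\lambda}$. Equivalently,
\begin{equation}\label{cycle}
m\big(s\,df(w)\big)=-m(s^2f),\qquad m\big(d\beta(w,Iw)\big)=-m\big(s\,\beta(Iw)\big)
\end{equation}
for all smooth sections $f$ of $L$ and all $L$-valued 1-forms $\beta$. The cycle is {\bf degenerate} if it is supported on $\{s=0\}$.
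\end{definition}

\begin{example}
A compact complex curve in $X$ on which $L$ is trivial defines a degenerate cycle. Let instead $X$ be an elliptic curve with $L$ non-trivial. Choose $\sigma$ so that $\vartheta=d\sigma/\sigma$ is translation invariant, and an invariant vector field $w_0$ with $\vartheta(w_0)=-1$, $\vartheta(Iw_0)=0$. Then integrating $q(w_0,1)/\sigma$ against the Haar measure gives a non-degenerate cycle.
\end{example}

\begin{proposition}\label{exist}
For every compact almost complex manifold $X$ and every weight bundle $L$, there is a twisted cycle on $(X,L)$.
\end{proposition}

\pf Suppose that some $Q_{u,\lambda}$ is everywhere positive definite. Then $u=Q_{u,\lambda}(0,1)>0$, and $d(\lambda/u)$ tames $I$ by Lemma \ref{reduction}. This contradicts Remark \ref{stokes}. So the linear subspace $\{Q_{u,\lambda}\}\subset\Hh$ misses the open convex cone of strictly positive functions. The Hahn--Banach theorem gives a non-zero continuous functional which vanishes on the subspace and is non-negative on the cone. \epf

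\section{Products of compact almost complex manifolds are not tamed by strict LCS forms}

Let $X$ and $Y$ be almost complex manifolds, with $X$ compact. Let $\omega$ be a closed 2-form on $X\times Y$ with values in $L_X\boxtimes L_Y$, and let $m$ be a twisted cycle on $(X,L_X)$. Define a section $u$ of $L_Y$ and an $L_Y$-valued 1-form $\lambda$ on $Y$ by
\begin{equation}\label{average}
u(y)=m\big(\omega(w,Iw)\big),\qquad \lambda(v)=m\big(s\,\omega(v,w)\big),\quad v\in T_yY.
\end{equation}
Here $\omega$ is evaluated along $X\times\{y\}$, and $(w,s)\in TX\oplus\R$ is the variable on which $m$ acts.

\begin{proposition}\label{formulas}
For $v\in TY$ and $t\in\R$ we have
\begin{align}
du(v)&=-m\big(s\,\omega(v,Iw)\big),\label{du}\\
Q_{u,\lambda}(v,t)&=m\big(\omega(\xi,I\xi)\big),\quad\text{where }\xi=sv-tw.\label{main}
\end{align}
If $\omega$ has type $(1,1)$, then $\lambda=d^cu$.
\end{proposition}

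\pf Work in a local parallel frame of $L_Y$, and let $v,v'$ be commuting local vector fields on $Y$. By Cartan's formula, the derivative of $\omega|_{X\times\{y\}}$ along $v$ is $d\beta$, where $\beta=\omega(v,\cdot)|_{X\times\{y\}}$. The second identity in \eqref{cycle} now gives \eqref{du}.

Put $f=\omega(v,v')|_{X\times\{y\}}$. The equation $d\omega(v,v',w)=0$ reads
\[
v\cdot\omega(v',w)-v'\cdot\omega(v,w)=-df(w).
\]
By the first identity in \eqref{cycle},
\[
d\lambda(v,v')=-m\big(s\,df(w)\big)=m\big(s^2\omega(v,v')\big).
\]
Substituting in \eqref{Q}, we obtain
\[
Q_{u,\lambda}(v,t)=m\Big(t^2\omega(w,Iw)-st\,\omega(v,Iw)-st\,\omega(w,Iv)+s^2\omega(v,Iv)\Big),
\]
which is \eqref{main}. If $\omega$ has type $(1,1)$, then \eqref{du} gives $d^cu(v)=m\big(s\,\omega(Iv,Iw)\big)=\lambda(v)$. \epf

\begin{corollary}\label{dichotomy}
Assume that $\omega(\xi,I\xi)\geq0$ for all $\xi$, with strict inequality when $\xi\neq0$ is tangent to $X$. Then $u>0$, and the following hold.
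\begin{description}
\item[(i)] If $m$ is degenerate, then $u$ is parallel, so $L_Y$ is trivial.
\item[(ii)] If $m$ is non-degenerate, then $\alpha=\lambda/u$ satisfies $d\alpha(v,Iv)\geq0$. The inequality is strict for each $v\in TY$ such that $\omega\big(v+w,I(v+w)\big)>0$ for all $w\in TX$.
\end{description}
\end{corollary}

\pf If $u(y)=0$, then $m$ is supported on $\{w=0\}$. The first identity in \eqref{cycle}, applied to a positive $f$, then forces $m=0$. Hence $u>0$. Assertion (i) follows from \eqref{du}.

By Lemma \ref{reduction} and \eqref{main}, $d\alpha(v,Iv)=u^{-1}m\big(\omega(\xi,I\xi)\big)$, where $\xi=sv'-tw$ and $v'$ is a unit complex multiple of $v$. The integrand is non-negative. When $s\neq0$, the vector $\xi$ is a non-zero complex multiple of $v+w_1$ for some $w_1\in TX$. So, for $v$ as in (ii), the integrand is positive on the set $\{s\neq0\}$, which has positive measure. \epf

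\begin{theorem}\label{tame}
Let $X$ and $Y$ be almost complex manifolds, with $X$ compact. If the product almost complex structure on $X\times Y$ is tamed by a strict LCS form, then $Y$ is tamed by an exact symplectic form. In particular, this cannot happen when $Y$ is compact.
\end{theorem}

\pf Let $\omega$ be such a form, with values in $L_X\boxtimes L_Y$ (Remark \ref{split}). Choose a twisted cycle $m$ on $(X,L_X)$ by Proposition \ref{exist}. If $m$ is non-degenerate, then $d\alpha$ tames $Y$, by Corollary \ref{dichotomy} (ii).

If $m$ is degenerate, then $L_Y$ is trivial, and so $L_X$ is not. Since $\omega$ is closed, its integral over $\{x\}\times c$, for a 2-cycle $c$ in $Y$, is a parallel section of $L_X$. This section must vanish. Therefore, the taming form $\omega|_{\{x\}\times Y}$ has zero periods, and it is exact.

The last assertion follows from Remark \ref{stokes}. \epf

\section{Products of compact complex spaces are not strict LCK}

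Vaisman's theorem, which says that a compact K\"ahler manifold of dimension at least 2 is not strict LCK (\cite{Va}), fails for some locally reducible spaces (\cite{PS}). The product theorem has no such exceptions.

\begin{theorem}\label{singular}
Let $X$ and $Y$ be compact connected complex spaces of positive dimension. Then $X\times Y$ admits no strict LCK structure.
\end{theorem}

\pstep Let $\omega$ be an LCK form with values in $L_X\boxtimes L_Y$. Fix Hermitian metrics on $X$ and $Y$, and smooth positive sections $\sigma_X,\sigma_Y$ of $L_X,L_Y$. By compactness, there is $c>0$ such that
\begin{equation}\label{lower}
\omega\big(v+w,I(v+w)\big)\geq c\,(|v|^2+|w|^2)\,\sigma_X\sigma_Y
\end{equation}
for all $w\in TX_\reg$ and $v\in TY_\reg$.

Let $\Hh$ now be the Banach space of continuous $L_X$-valued functions $q$ on $TX_\reg\oplus\R$, homogeneous of degree 2, whose quotient by $q_0=(|w|^2+s^2)\sigma_X$ is bounded. Call $q$ {\em uniformly positive} if $q\geq\epsilon q_0$ for some $\epsilon>0$. Such functions form an open convex cone. For $u,\lambda$ smooth on $X$, we have $Q_{u,\lambda}\in\Hh$.

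We claim that $Q_{u,\lambda}$ is never uniformly positive. Otherwise $u\geq\epsilon\sigma_X$, so $\alpha=\lambda/u$ is a smooth form on $X$. By Lemma \ref{reduction}, $d\alpha$ tames $X_\reg$. Let $X_0$ be an irreducible component of $X$, of dimension $k>0$. Then $(d\alpha)^k$ vanishes nowhere on the connected manifold $X_0\cap X_\reg$, so its integral is non-zero. This contradicts Lelong's theorem. The claim holds on $Y$ for the same reason.

\step2 By the Hahn--Banach theorem, there is a continuous positive functional $m$ on $\Hh$, with $m(q_0)=1$, which satisfies \eqref{cycle} for all $f,\beta$ smooth on $X$. Put
\[
A=m(|w|^2\sigma_X),\qquad A'=m(s^2\sigma_X),\qquad A+A'=1.
\]
For a smooth $L_X$-valued 1-form $\beta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\big|m\big(s\,\beta(w)\big)\big|^2\leq \text{const}\cdot AA'.
\end{equation}
By \eqref{cycle}, $A'=-m\big(s\,d\sigma_X(w)\big)$. So $A=0$ would imply $A'=0$, and therefore $A>0$.

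\step3 Define $u$ and $\lambda$ on $Y_\reg$ by \eqref{average}. We check that they are smooth on $Y$. Given $y_0\in Y$, choose a neighbourhood $V\subset\C^{N}$ of $y_0$ and a finite cover of $X$ by open sets $U_j\subset\C^{N_j}$, such that $\omega|_{U_j\times V}$ is the restriction of an ambient form $\omega_j$. Let $\rho_j$ be a smooth partition of unity subordinate to this cover. Replace $\omega$ by $\sum_j\rho_j\omega_j$ in \eqref{average}. The arguments of $m$ are then defined for all $y\in\C^N$ near $y_0$, and they depend smoothly on $y$ as elements of $\Hh$. This gives smooth ambient extensions of $u$ and $\lambda$, and it justifies differentiation under $m$.

For $y\in Y_\reg$, the forms $\beta$ and $f$ used in the proof of Proposition \ref{formulas} are smooth on $X$. Hence \eqref{du} and \eqref{main} hold on $Y_\reg$.

\step4 By \eqref{main} and \eqref{lower},
\[
Q_{u,\lambda}(v,t)\geq c\,(A'|v|^2+At^2)\,\sigma_Y .
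\]
In particular, $u\geq cA\,\sigma_Y>0$. By Step 1 applied to $Y$, the form $Q_{u,\lambda}$ is not uniformly positive, so $A'=0$. Then \eqref{du} and \eqref{CS} give $du=0$ on $Y_\reg$.

In a local parallel frame, $u$ is thus a continuous function on $Y$ which is locally constant on $Y_\reg$. Near any point it is constant on each local irreducible component, and hence constant. So $u$ is a positive parallel section, and $L_Y$ is trivial. Exchanging the factors, we find that $L_X$ is trivial too. \epf

\section{Products with one non-compact factor}

\begin{theorem}\label{open}
For a complex manifold $Y$, the following are equivalent.
\begin{description}
\item[(i)] $X\times Y$ is strict LCK for some compact complex manifold $X$.
\item[(ii)] $E\times Y$ is strict LCK for every elliptic curve $E$.
\item[(iii)] The universal cover $\tilde Y$ has a smooth strictly plurisubharmonic function $\rho$ such that $\gamma^*\rho-\rho$ is constant for each deck transformation $\gamma$.
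\end{description}
\end{theorem}

\pstep Assume (iii), and write $E=\C/\Lambda$. On $\C\times\tilde Y$, put $\phi=\operatorname{Re}z+\rho$. The form
\[
dd^ce^\phi=e^\phi(dd^c\rho+d\phi\wedge d^c\phi)
\]
is K\"ahler. The deck group acts on it by homotheties, and $\Lambda$ does not act by isometries. This proves (ii), which clearly implies (i).

\step2 Assume (i), with LCK form $\omega$, and take a twisted cycle $m$ on $(X,L_X)$. If $m$ is non-degenerate, Proposition \ref{formulas} and Corollary \ref{dichotomy} show that $d\alpha=dd^c\log u$ is K\"ahler. Writing $u$ in a parallel frame on $\tilde Y$, we can take $\rho=\log u$.

\step3 If $m$ is degenerate, then $L_Y$ is trivial and $L_X$ is not. Let $k=\dim_\C X$ and $\omega_0=\omega|_{X\times\{y_0\}}$. For a positive section $\sigma$ of $L_X$, written locally as $e^\phi$, we have
\[
dd^c(\sigma^{-j}\omega_0^{k-1})=j\,\sigma^{-j}(j\,d\phi\wedge d^c\phi-dd^c\phi)\wedge\omega_0^{k-1}.
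\]
If $k\geq2$, Gauduchon's theorem \cite{Ga} provides $\sigma$ with $dd^c(\omega_0/\sigma)^{k-1}=0$. If $k=1$, choose $\sigma$ with $d\phi$ harmonic. In both cases
$dd^c\phi\wedge\omega_0^{k-1}=(k-1)\,d\phi\wedge d^c\phi\wedge\omega_0^{k-1}$. Thus the $L_X^{-1}$-valued form $R=\sigma^{-k}\omega_0^{k-1}$ satisfies
\[
dd^cR=k\,\sigma^{-k}d\phi\wedge d^c\phi\wedge\omega_0^{k-1}\geq0.
\]
This is not identically zero, because $L_X$ is non-trivial.

Put $\rho(y)=\int_X\omega|_{X\times\{y\}}\wedge R$, and let $v\neq0$ be a constant vector field in a holomorphic chart of $Y$. Writing $\omega$ locally as $dd^c$ of a function, one sees that
\[
\big(v^2+(Iv)^2\big)\,\omega|_{X\times\{y\}}=dd^c_X\big(\omega(v,Iv)\big);
\]
this identity is also used in \cite{St}. Integration by parts gives
\[
dd^c\rho(v,Iv)=\int_X\omega(v,Iv)\,dd^cR>0.
\]
So $\rho$ is strictly plurisubharmonic on $Y$, and (iii) holds. \epf

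\section{Fibre bundles over non-K\"ahler manifolds are not LCK}

Let $N\to B$ be a holomorphic submersion. We call a real $(1,1)$-form $\eta$ on $N$ {\bf positive over $B$} if it is semi-positive and $\eta(v,Iv)>0$ for every $v$ with non-zero image in $TB$.

\begin{lemma}\label{push}
Let $p:N\to B$ be a proper holomorphic submersion with connected fibres of dimension $n\geq0$. Suppose that $N$ has closed real $(1,1)$-forms $\eta$ and $\kappa$, with $\eta$ positive over $B$ and $\kappa$ positive on the fibres. Then $B$ is K\"ahler.
\end{lemma}

\pf Let $r$ be the maximal rank of the restriction of $\eta$ to a tangent space of a fibre. The integral of $\eta^r\wedge\kappa^{n-r}$ is the same on all fibres, and it is positive on one of them. Hence the rank $r$ is attained on every fibre.

We claim that the closed $(1,1)$-form $p_*(\eta^{r+1}\wedge\kappa^{n-r})$ is positive. Fix a complex line in $T_bB$ and a point $z\in p^{-1}(b)$. Let $W\subset T_zN$ be the preimage of the line, and $V\subset W$ the tangent space of the fibre. Since $\eta$ is positive over $B$, the forms $\eta|_W$ and $\eta|_V$ have the same kernel $K\subset V$. If $\eta|_V$ has rank less than $r$, then $\eta^{r+1}|_W=0$. Otherwise $\eta|_W$ has rank $r+1$ and $\dim K=n-r$. In this case $\eta^{r+1}\wedge\kappa^{n-r}$ is a positive volume form on $W$, because $\kappa|_K>0$. Integrating over the fibre proves the claim. \epf

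\begin{theorem}\label{bundle}
Let $M\to B$ be a holomorphic fibre bundle with compact fibre $F$ and almost connected structure group. If $M$ admits an LCK structure, then $B$ is K\"ahler.
\end{theorem}

\pstep Write $M=P\times_GF$. A manifold with a finite unramified K\"ahler cover is K\"ahler, and LCK structures pull back to covers. We may therefore assume that $G$, and hence $P$, is connected.

Let $S\subset G$ be the preimage of a Borel subgroup of the quotient of $G$ by its radical, and let $\goth s$ be its Lie algebra. The group $S$ is closed, connected and solvable, and $G/S$ is a flag manifold (possibly a point). For $Z\in\goth s$, denote by $Z_P$ and $Z_F$ the induced real vector fields on $P$ and $F$. It suffices to construct a closed real $(1,1)$-form $\eta$ on $P$ such that
\begin{equation}\label{goal}
\eta\text{ is positive over }B,\qquad \iota_{Z_P}\eta=0\ \text{ for all }Z\in\goth s.
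\end{equation}
Indeed, such a form descends to $N=P/S$, which is a bundle over $B$ with fibre $G/S$. The anticanonical bundle of $G/S$ is ample. Using a partition of unity on $B$, we obtain a metric on the relative anticanonical bundle of $N$ whose curvature $\kappa$ is positive on the fibres. Then Lemma \ref{push} applies.

\step2 Let $\omega$ be the pullback of the LCK form under the projection $\Pi:P\times F\to M$. It takes values in a weight bundle $L_P\boxtimes L_F$. It is semi-positive, positive along $F$, and positive on all vectors with non-zero image in $TB$.

The universal cover $\tilde S$ acts on $L_P$ and $L_F$ by parallel transport along the orbits. Since $\Pi(pg,x)=\Pi(p,gx)$, we have $\Pi_*Z_P=\Pi_*Z_F$. Hence $\iota_{Z_P}\omega=\iota_{Z_F}\omega$, and
\begin{equation}\label{equiv}
\Lie_{Z_P}\omega=\Lie_{Z_F}\omega,\qquad Z\in\goth s.
\end{equation}

The group $\tilde S$ acts on the space $\Hh$ of $(F,L_F)$, preserving positivity and the subspace $\{Q_{u,\lambda}\}$. By Proposition \ref{exist} and Lemma \ref{eigen}, there is a twisted cycle $m$ on $(F,L_F)$ which is an eigenvector of $\tilde S$. Define $u$ on $P$ by \eqref{average}, with $X=F$ and $Y=P$. By Corollary \ref{dichotomy}, $u>0$. By \eqref{equiv}, $du(Z_P)=a(Z)u$ for a real linear form $a$ on $\goth s$.

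Suppose that $m$ is non-degenerate. By Proposition \ref{formulas} and Corollary \ref{dichotomy} (ii), the form $\eta=dd^c\log u$ is positive over $B$. The closed form $du/u$ is constant on each $Z_P$, so it is $S$-invariant. Then $\alpha=d^cu/u$ is $S$-invariant too, and $\alpha(Z_P)=-a(\ii Z)$ is constant. By Cartan's formula, $\iota_{Z_P}d\alpha=0$. This gives \eqref{goal}.

\step3 From now on, $m$ is degenerate. Then $u$ is parallel, and we use it to trivialize $L_P$. By Lemma \ref{eigen}, there is a non-zero positive functional $\mu$ on the continuous sections of $L_F$ which is an eigenvector of $\tilde S$. Put
\[
\Omega(v,v')=\mu\big(\omega(v,v')\big),\qquad v,v'\in T_pP.
\]
This is an average of the forms $\omega|_{P\times\{x\}}$. So it is a closed real $(1,1)$-form, positive over $B$. By \eqref{equiv}, $\Lie_{Z_P}\Omega=b(Z)\Omega$, where $b$ is a real linear form on $\goth s$ vanishing on $[\goth s,\goth s]$.

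Write $\Omega=\ii\sum h_{j\bar k}\,dz_j\wedge d\bar z_k$, and let $h$ be the corresponding Hermitian form on $T^{1,0}P$. Let $\zeta_Z$ be the $(1,0)$-part of $Z_P$; it is a holomorphic vector field. Then
\[
\Lie_{\zeta_Z}\Omega=\ell(Z)\Omega,\qquad \ell(Z)=\tfrac12\big(b(Z)-\ii b(\ii Z)\big).
\]
The form $\ell$ is complex linear, and $\goth n=\ker\ell$ is an ideal in $\goth s$.

We also have $\Omega(Z_P,IZ_P)=\mu\big(\omega(Z_F,IZ_F)\big)$. This vanishes at a point $p$ exactly when $Z_F$ vanishes on the support of $\mu$, a condition which does not involve $p$. Thus
\begin{equation}\label{zero}
h(\zeta_Z,\zeta_Z)\text{ vanishes either everywhere or nowhere.}
\end{equation}

\step4 For $Z\in\goth n$, Cartan's formula shows that the $(1,0)$-form $h(\cdot,\zeta_Z)$ is closed, and hence holomorphic. So, for $Z,Z'\in\goth n$, both $h(\zeta_{Z'},\zeta_Z)$ and its conjugate are holomorphic. These functions are therefore constant, and they define a semi-positive Hermitian form on $\goth n$.

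Choose $Z_1,\dots,Z_r\in\goth n$ giving an orthonormal basis modulo its kernel, and put $\beta_j=h(\cdot,\zeta_{Z_j})$. The form
\[
\Omega'=\Omega-\ii\sum_j\beta_j\wedge\bar\beta_j
\]
is closed, and its Hermitian form is
\begin{equation}\label{min}
h'(\xi,\xi)=\min_{Z\in\goth n}h(\xi+\zeta_Z,\xi+\zeta_Z).
\end{equation}
Hence $\Omega'$ is positive over $B$, and its kernel contains $Z_P$ for all $Z\in\goth n$. If $\goth n=\goth s$, we take $\eta=\Omega'$.

\step5 It remains to treat the case $\goth n\neq\goth s$. Fix $Z\in\goth s$ with $\ell(Z)=1$, and put $\zeta=\zeta_Z$, $\psi=h'(\zeta,\zeta)$. Since $\goth n$ is an ideal, $S$ preserves the distribution spanned by $\goth n$. By \eqref{min}, $S$ multiplies $\Omega'$ by the same character as $\Omega$. Therefore $\Lie_\zeta\Omega'=\Lie_{\bar\zeta}\Omega'=\Omega'$.

The field $\zeta$ has no zeros, so we can choose local coordinates with $\zeta=\partial/\partial z_0$. Then $\partial_0h'_{j\bar k}=\partial_{\bar0}h'_{j\bar k}=h'_{j\bar k}$. As $\Omega'$ is closed and $\psi=h'_{0\bar0}$,
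\[
\partial_j\psi=\partial_0h'_{j\bar0}=h'_{j\bar0},\qquad
\partial_{\bar k}\partial_j\psi=\partial_{\bar0}h'_{j\bar k}=h'_{j\bar k}.
\]
Thus $\Omega'=\ii\partial\bar\partial\psi$, and $\psi$ is not identically zero. By \eqref{zero} and \eqref{min}, $\psi>0$ everywhere. The Hermitian form of $\eta=\ii\partial\bar\partial\log\psi$ is
\[
\xi\longmapsto\frac1\psi\left(h'(\xi,\xi)-\frac{|h'(\xi,\zeta)|^2}{\psi}\right)
=\frac1\psi\,\min_{Z'\in\goth s}h(\xi+\zeta_{Z'},\xi+\zeta_{Z'}).
\]
So $\eta$ satisfies \eqref{goal}. \epf

\begin{corollary}
Let $B$ be a compact strict LCK manifold of dimension at least 2. Then no holomorphic fibre bundle over $B$ with compact fibre and almost connected structure group admits an LCK structure.
\end{corollary}

\pf By Vaisman's theorem \cite{Va}, $B$ is not K\"ahler. \epf

Applied to the two projections of a compact LCK product, Theorem \ref{bundle} shows that both factors are K\"ahler. By Vaisman's theorem, this gives the result of \cite{St} once more.

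\begin{example}
Over a K\"ahler base, strict LCK bundles do exist, and they can be smoothly trivial. Here is a standard example. Let $V=\mathcal O(-1)^{\oplus2}$ over $\C P^1$, and let $M$ be the quotient of the complement of the zero section by $v\mapsto2v$. The form $dd^c|v|^2$ makes $M$ a strict LCK manifold. It is a bundle of Hopf surfaces with structure group $\C^*$. Since $w_2(V)=0$, the real vector bundle $V$ is trivial, so $M$ is diffeomorphic to the product of a Hopf surface and $\C P^1$. Thus Theorem \ref{tame} does not extend to arbitrary complex structures on the underlying smooth product.
\end{example}

\begin{remark}\label{left}
Two questions are left open. First, is the base of an arbitrary holomorphic submersion from a compact LCK manifold, with positive-dimensional fibres, K\"ahler? The proof above needs an eigenvector of a cocompact solvable subgroup of the structure group, so it covers neither bundles with infinite monodromy nor families which are not locally trivial. Second, if $M$ in Theorem \ref{bundle} is compact and strict LCK, must $B$ be projective? Every projective manifold occurs, as the base of the elliptic bundle obtained from a negative line bundle.
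\end{remark}

{\small
\begin{thebibliography}{OVV}

\bibitem[AD]{AD} V. Apostolov, G. Dloussky, {\em Locally conformally symplectic structures on compact non-K\"ahler complex surfaces}, IMRN (2016), 2717--2747. arXiv:1501.02687.

\bibitem[BM]{BM} S. Bochner, D. Montgomery, {\em Groups on analytic manifolds}, Ann. of Math. {\bf 48} (1947), 659--669.

\bibitem[CG]{CG} J.-P. Conze, Y. Guivarc'h, {\em Remarques sur la distalit\'e dans les espaces vectoriels}, C. R. Acad. Sci. Paris {\bf 278} (1974), 1083--1086.

\bibitem[EM]{EM} Y. Eliashberg, E. Murphy, {\em Making cobordisms symplectic}, J. Amer. Math. Soc. {\bf 36} (2023), 1--29.

\bibitem[Fu]{Fu} H. Furstenberg, {\em Translation-invariant cones of functions on semisimple Lie groups}, Bull. Amer. Math. Soc. {\bf 71} (1965), 271--326.

\bibitem[Ga]{Ga} P. Gauduchon, {\em Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris {\bf 285} (1977), 387--390.

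\bibitem[HL]{HL} R. Harvey, H. B. Lawson, {\em An intrinsic characterization of K\"ahler manifolds}, Invent. Math. {\bf 74} (1983), 169--198.

\bibitem[Is]{Is} N. Istrati, {\em Existence criteria for special locally conformally K\"ahler metrics}, Ann. Mat. Pura Appl. {\bf 198} (2019), 335--353.

\bibitem[Le]{Le} P. Lelong, {\em Int\'egration sur un ensemble analytique complexe}, Bull. Soc. Math. France {\bf 85} (1957), 239--262.

\bibitem[OPV]{OPV} L. Ornea, M. Parton, V. Vuletescu, {\em Holomorphic submersions of locally conformally K\"ahler manifolds}, Ann. Mat. Pura Appl. {\bf 193} (2014), 1345--1351.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky, Principles of locally conformally K\"ahler geometry, Progress in Math. {\bf 354}, Birkh\"auser, 2024.

\bibitem[OVV]{OVV} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Do products of compact complex manifolds admit LCK metrics?}, arXiv:2211.08111.

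\bibitem[Ot]{Ot} A. Otiman, {\em Currents on locally conformally K\"ahler manifolds}, J. Geom. Phys. {\bf 86} (2014), 564--570.

\bibitem[PS]{PS} O. Preda, M. Stanciu, {\em Vaisman theorem for lcK spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2023).

\bibitem[St]{St} M. Stanciu, {\em On products of locally conformally K\"ahler manifolds}, arXiv:2609.05964.

\bibitem[Su]{Su} D. Sullivan, {\em Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. {\bf 36} (1976), 225--255.

\bibitem[Ts]{Ts} K. Tsukada, {\em The canonical foliation of a compact generalized Hopf manifold}, Differential Geom. Appl. {\bf 11} (1999), 13--28.

\bibitem[Va]{Va} I. Vaisman, {\em On locally and globally conformal K\"ahler manifolds}, Trans. Amer. Math. Soc. {\bf 262} (1980), 533--542.

\end{thebibliography}
}

\end{document}
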